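# Collapse of Wave Packets onto Local Minima under Generic Smooth Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system on a compact manifold of any dimension is coupled to one further degree of freedom, the pointer, by a smooth potential that grows like $|q|^\gamma F(x)$, $0<\gamma\le2$. Linear couplings and harmonic oscillators with an $x$-dependent frequency are included. For generic $F$ which is somewhere negative, the absolutely continuous spectrum is proven to fill the real line, and singular continuous spectrum is absent. In every state orthogonal to the eigenvectors, the distribution of $x$ collapses into $\delta$-functions at the negative local minima of $F$. Saddles and maxima receive no weight. The Born–Oppenheimer bands at these minima are asymptotically complete. If all local minima are negative, there are no eigenvectors and every state collapses. In the limit of a fast oscillator the weights obey Born's rule.

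## I. Introduction.

### A. Background: Smilansky's model.

In Smilansky's model [1] a particle in one dimension interacts with a harmonic oscillator through the term $\alpha q\,\delta(x)$. Above a critical value of $\alpha$, a branch of absolutely continuous spectrum covers $\mathbb R$ [2,3]. The same happens with several oscillators [4]. Guarneri [5] found the dynamics behind this transition: the oscillator gains energy exponentially fast, and the distribution of the particle tends to a $\delta$-function. Assuming completeness of wave operators, he proposed the model with many oscillators as a position measurement. He ended by asking whether the effect survives smooth interactions, higher dimension and more realistic couplings.

Barseghyan and Exner [6] replaced the point interaction by a shrinking channel $q^2V(qx)$, with $x\in\mathbb R$, and located the spectrum. They did not treat the time evolution. Existence of wave operators for some variants, and a classical version, are studied in [7]; see [8] for a survey. In these models the coupling itself concentrates at a prescribed point.

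The closest results in scattering theory concern potentials homogeneous of degree zero. There, states escape along critical directions [9], and only local minima are populated [10,11]. The idea of excluding unstable channels by the uncertainty principle is taken here from Herbst and Skibsted [10]. In their problem the angular motion is damped on its own time scale. In the present one the particle performs a diverging number of oscillations per damping time, and its motion may be chaotic. Stark-like operators, which correspond to constant $F$, are treated in [12]. Potentials whose growth in time is prescribed externally are used for optimization in [13].

### B. Outline.

This paper answers Guarneri's question for generic smooth couplings of a fixed spatial profile, in every dimension. The main results are Proposition 1 (spectral type), Proposition 2 (asymptotic completeness) and Proposition 3 (Born's rule). Collapse is Corollary 1. One pointer suffices for any number of outcomes.

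The mechanism is easiest to see for the classical Hamiltonian $\frac12(p_x^2+p^2+q^2F(x))$. Put $v=p/q$ and $\xi=p_x/q$. At large $q$ and fixed energy,
$$v^2+\xi^2+F\approx0,\qquad \dot v\approx\xi^2\ge0 .$$
So the pointer runs away ever faster, while the scaled energy $\xi^2+F$ of the particle decreases as if by friction. The particle is driven to a critical point of $F$.

Two things remain to be shown in quantum mechanics: that it cannot stay at a saddle, and that its quantum numbers in a well stay bounded. Both follow from one monotonicity formula for $v$ (Lemma 5), which holds at all scales down to that of the level spacing. All proofs are in Section V.

## II. Single pointer model.

### A. The Hamiltonian.

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$. It may be the configuration space of several interacting particles. In $\mathfrak H=L^2(M\times\mathbb R)$ consider
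$$H=-\tfrac12\Delta+\tfrac12p^2+U(x,q),\qquad p=-i\partial_q .$$
The potential is real and smooth, and for some $0<\gamma\le2$
$$U(x,q)=\tfrac12|q|^\gamma F_\pm(x)+U_1(x,q),\qquad \pm q\ge1, \tag{1}$$
where all derivatives $(q\partial_q)^j\partial_x^\beta U_1$ are bounded. The operator $H$ is essentially self-adjoint on $C_0^\infty$, by the Faris–Lavine argument [14, §X.5].

**Standing assumption.** *$F_+$ and $F_-$ are Morse functions, and $0$ is not a critical value of either.*

This condition is open and dense in $C^\infty(M)$. Two examples are
$$U=V_0(x)+\tfrac12\big(\omega^2+\alpha V(x)\big)q^2, \tag{2}$$
$$U=V_0(x)+\omega\sqrt{1+q^2}+\alpha qV(x). \tag{3}$$
For $\omega=0$, (3) is the linear coupling of $V(x)$ to a free pointer.

A *trap* is a local minimum $a$ of $F_+$ or of $F_-$ at which that function is negative. Its value there is written $-\kappa_a^2$, with $\kappa_a>0$. Traps of $F_+$ and of $F_-$ are counted separately.

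### B. The spectral transition.

**Proposition 1.** *(i) If there is no trap, $H$ has compact resolvent.*

*(ii) If there is a trap, then $\sigma_{\rm ac}(H)=\mathbb R$ and $\sigma_{\rm sc}(H)=\emptyset$. Eigenvalues have finite multiplicity and no finite accumulation point.*

*(iii) If all local minima of $F_+$, or all those of $F_-$, are traps, then $H$ has no eigenvalues.*

Part (i) holds because $U\to+\infty$. Part (ii) is proven in Notes B and D, and part (iii) in Note H. For $\alpha>0$ the transition occurs at $\alpha\min V=-\omega^2$ in (2), and at $\alpha\max|V|=\omega$ in (3).

### C. Band dynamics.

For large $|q|$ put $h=|q|^{-\gamma/2}$. Let $a$ be a trap of $F_+$; traps of $F_-$ are treated by reflecting $q$. Choose a smooth $F_a$ which equals $F_+$ near $a$ and exceeds $-\kappa_a^2$ everywhere else. Define operators in $L^2(M)$ by
$$\mathrm H_a(q)=-\tfrac12\Delta+\tfrac12h^{-2}F_a+U_1,\qquad A_a(q)=2h\,\mathrm H_a(q)+\kappa_a^2/h .$$
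By the harmonic approximation [15], the $j$-th eigenvalue of $A_a(q)$ tends, as $q\to\infty$, to the $j$-th eigenvalue of $-\Delta_y+\sum f_iy_i^2$ in $L^2(\mathbb R^d)$. Here $2f_i$ are the eigenvalues of the Hessian of $F_+$ at $a$. Let $E_0<E_1<\dots$ be the distinct limits, and $d_n$ their multiplicities.

For large $q$ let $J_{a,n}(q):\mathbb C^{d_n}\to L^2(M)$ be an isometry onto the spectral subspace of the cluster near $E_n$, chosen so that $J_{a,n}^*\partial_qJ_{a,n}=0$. The *band potential* is the matrix
$$\mathcal V_{a,n}=J_{a,n}^*\mathrm H_aJ_{a,n}=-\tfrac12\kappa_a^2q^\gamma+\tfrac12q^{\gamma/2}\big(E_n+o(1)\big).$$
Extend it smoothly to $\mathbb R$, with value $\frac12|q|^\gamma$ for $q\le-2$. Extend $J_{a,n}$ by zero, after multiplying it by a smooth cutoff equal to 1 for large $q$. The *band Hamiltonian* is $H_{a,n}=\frac12p^2+\mathcal V_{a,n}$ in $L^2(\mathbb R;\mathbb C^{d_n})$.

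Let $\mathfrak H_c$ denote the orthogonal complement of the eigenvectors of $H$.

**Proposition 2.** *The wave operators*
$$\Omega^\pm_{a,n}=\operatorname*{s-lim}_{t\to\pm\infty}e^{iHt}J_{a,n}e^{-iH_{a,n}t}P_{\rm ac}(H_{a,n})$$
*exist and are isometric on the absolutely continuous subspace of $H_{a,n}$. For each sign,*
$$\mathfrak H_c=\bigoplus_{a}\ \bigoplus_{n\ge0}\operatorname{Ran}\Omega^\pm_{a,n},$$
*where $a$ runs over the traps.*

Existence is proven in Note D and completeness in Notes E–G. No assumption is made about resonances among the $f_i$, coincidences of critical values, or the classical flow on $M$.

## III. Collapse of wave packets.

### A. Collapse onto the traps.

For $\psi\in\mathfrak H$ put $\psi(t)=e^{-iHt}\psi$ and $\pi_a^\pm=\sum_n\|(\Omega^\pm_{a,n})^*\psi\|^2$. For large $|q|$ let $\tau=\log|q|$ if $\gamma=2$, and $\tau=|q|^{1-\gamma/2}/(1-\gamma/2)$ otherwise.

**Corollary 1.** *Let $\psi\in\mathfrak H_c$, $\|\psi\|=1$. As $t\to\pm\infty$, the joint distribution of $x$ and $\tau/|t|$ in the state $\psi(t)$ converges weakly to $\sum_a\pi_a^\pm\,\delta_{(a,\kappa_a)}$. The distance from $x$ to the set of traps, multiplied by $|q|^{\gamma/4}$, remains bounded in probability.*

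The proof is in Note G. For the oscillator (2), $|q|=e^{(\kappa_a+o(1))t}$, and the packet shrinks at rate $\kappa_a/2$. For the linear coupling (3), $|q|\sim\kappa_a^2t^2/4$, and the width is of order $t^{-1/2}$. If the $\kappa_a$ are distinct, the pointer records the outcome. Classical orbits can sit on a saddle of $F$ while $q$ escapes, but no quantum state does so.

### B. Born's rule.

Take $\alpha=\omega^2$ in (2), so that $U=V_0+\frac12\omega^2q^2F$ with $F=1+V$. The connected components of $\{F<0\}$ will be called *cells*. Let the initial state be the product of a unit vector $\psi_0\in L^2(M)$ and the ground state of $\frac12(p^2+\omega^2q^2)$. Let $\pi_\Sigma(\omega)$ be the sum of the $\pi_a^+$ over the traps in the cell $\Sigma$.

**Proposition 3.** *For every cell,*
$$\liminf_{\omega\to\infty}\pi_\Sigma(\omega)\ge\int_\Sigma|\psi_0|^2dx .$$

The proof is in Note I. The weights sum to at most 1. Hence $\pi_\Sigma(\omega)\to\int_\Sigma|\psi_0|^2$ for all cells if $\psi_0$ is supported in $\{F\le0\}$. In general the limiting error is at most $\int_{F>0}|\psi_0|^2$. The cells can be chosen arbitrarily small and the walls between them arbitrarily thin.

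## IV. Concluding remarks.

Collapse does not require a singular coupling, nor one that concentrates at a chosen point. Within the class (1) it is the generic behaviour above the transition. As in Smilansky's model, $H$ is then unbounded below, and this supplies the kinetic energy of the collapsing packet.

The singular models and the channels of [6] are not special cases of (1). Degenerate critical points and several pointers are not treated here. Embedded eigenvalues are not excluded when both $F_+$ and $F_-$ have positive local minima.

## V. Notes, and proofs.

By time reversal it is enough to consider $t\to+\infty$. Write $\langle B\rangle_t=(\psi(t),B\psi(t))$ and $\operatorname{Re}B=(B+B^*)/2$.

### A. Calculus.

Put $\nu=\gamma/2$. Fix smooth even functions $0<h\le1$, $\sigma>0$, $\tau\ge0$ of $q$ such that, on the *ends* $|q|\ge2$,
$$h=|q|^{-\nu},\qquad\sigma=\nu|q|^{\nu-1},\qquad d\tau/d|q|=h .$$
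Then $(1+\tau)^{-1}\lesssim\sigma\lesssim1$. On the ends put $\ell=-\log h$, so that $d/d|q|=\sigma h\,\partial_\ell$.

Let $F$ be a smooth function on $M\times\mathbb R$ equal to $F_\pm$ on the ends. Other objects chosen separately for the two ends are joined in the same way. The gradient $\nabla$ acts on $x$ only. Define
$$v=i[H,\tau]=\operatorname{Re}(\tau'p),\qquad\xi=-ih\nabla,\qquad T=\xi^*\xi,\qquad Y=v^2+T+F .$$
For a vector field $X$ on $M$ put
$$G_X=\operatorname{Re}(X\cdot\xi),\qquad\Lambda_X=2\xi^*(\nabla X)_{\rm sym}\xi-X\cdot\nabla F .$$

A *weight* is a positive function $w(q)$ with $|(\langle q\rangle\partial_q)^jw|\le C_jw$ for all $j$. Let $\mathcal A$ be the algebra generated by $hp$, the components of $\xi$, and the functions whose $\langle q\rangle\partial_q$- and $x$-derivatives of all orders are bounded. The symbol $O(w)$ means $w$ times an element of $\mathcal A$. Terms compactly supported in $q$ are $O(w)$ for every $w$.

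Commutators in $\mathcal A$ gain a factor $h$. Commutators with $v$ or with a weight gain a factor $\sigma h^2$. Direct calculation gives $i[T+F,G_X]=h\Lambda_X+O(h^3)$ and
$$Y=2h^2H+O(h^2), \tag{4}$$
$$i[H,w]=\sigma(\partial_\ell w)\,v+O(\sigma h^2w), \tag{5}$$
$$i[H,v]=\sigma(T-Y)+O(\sigma h^2), \tag{6}$$
$$i[H,w\sigma hG_X]=\tfrac12w\sigma\Lambda_X+O(w\sigma h)\,G_X+O(w\sigma h^2). \tag{7}$$

Let $\|\cdot\|_j$ be the Sobolev norms built from $hp$ and $\xi$. The operator $h^2H$ is uniformly elliptic for the metric $h^{-2}(dq^2+dx^2)$, which has bounded geometry. Hence
$$\|wu\|_{j+2}\lesssim\|wh^2Hu\|_j+\|wu\| . \tag{8}$$
In particular $v$ is $H$-bounded, and $h^\delta(H+i)^{-1}$ is compact for $\delta>0$.

### B. Limiting absorption.

The argument adapts the energy method for Mourre theory [16].

**Lemma 1.** *Let $\beta$ be a bounded weight, and let $w$ be a weight with $w^2=\sigma\partial_\ell\beta$ on the ends; or let $\beta=1$, $w=0$. For small $\eta>0$, the operator $B=\operatorname{Re}\beta(v-\eta\sigma hG_{\nabla F})$ satisfies*
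$$i[H,B]\ge c_0\sigma\beta\,(T+|\nabla F|^2)+c_0w^2+O(\sigma\beta h)+O(\sigma\beta h^2)H .$$
*The remainders have order at most two. The constants depend on the weights only through their constants $C_j$.*

*Proof.* By (4)–(7), the commutator equals $\sigma\beta(T-\frac12\eta\Lambda_{\nabla F})+vw^2v$ up to such remainders. For small $\eta$ the first term dominates a multiple of $\sigma\beta(T+|\nabla F|^2)$. Since $0$ is a regular value, $F^2+|\nabla F|^2$ is bounded below on the ends. Also $F^2=F(Y-v^2-T)$. Therefore
$$1\lesssim v^2+T+|\nabla F|^2+O(h)+O(h^2)H . \tag{9}$$
Multiply by $w^2$ and use $w^2\lesssim\sigma\beta$. $\square$

Fix $\delta>0$ so small that $\sigma h^{1/4}\lesssim(1+\tau)^{-1-\delta}$, and put $w_1=(1+\tau)^{-(1+\delta)/2}$.

**Lemma 2.** *Each bounded interval contains finitely many eigenvalues of $H$, counted with multiplicity. If a compact interval $I$ contains none, then $w_1(H-z)^{-1}w_1$ is uniformly bounded for $\operatorname{Re}z\in I$, $0<|\operatorname{Im}z|\le1$.*

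*Proof.* For $L\ge1$ take
$$w^2=(1+\tau/L)^{-1-\delta},\qquad\beta=1+\int_0^\tau(1+y/L)^{-1-\delta}dy .$$
These are weights uniformly in $L$, and $\sigma\beta h\lesssim h^{3/4}w^2$. Lemma 1 and (8) give, for $u$ in the domain of $H$,
$$c_0\|wu\|^2\le(u,i[H,B]u)+C\|h^{1/4}wu\|^2+C\|h^{1/4}wHu\|^2 . \tag{10}$$
For an eigenvector the commutator term vanishes. Letting $L\to\infty$ gives $\|u\|\lesssim\|h^{1/4}u\|$, locally uniformly in the eigenvalue. The first claim follows by compactness.

Now let $E$ not be an eigenvalue, and let $u=(H-z)^{-1}f$ with $z$ near $E$. Since $|\operatorname{Im}z|\,\|u\|^2\le|(u,f)|$ and $B$ is $H$-bounded,
$$|(u,i[H,B]u)|\le2|(Bu,f)|+2|\operatorname{Im}z|\,|(u,Bu)|\le C_L\|w^{-1}f\|\big(\|wu\|+\|w^{-1}f\|\big).$$
By compactness, for each $\varepsilon>0$,
$$\|h^{1/4}wu\|\le\varepsilon\|wu\|+C_\varepsilon\|(H-E)wu\| .$$
Since $[H,w]=L^{-1}O(w)$ is of first order,
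$$\|(H-E)wu\|\lesssim\|f\|+(|z-E|+L^{-1})\|wu\| .$$
Choose $\varepsilon$, then $L^{-1}$ and $|z-E|$, small. Then (10) yields $\|wu\|\lesssim\|w^{-1}f\|$. $\square$

By [14, §XIII.7], $H$ has no singular continuous spectrum, and $w_1$ is $H$-smooth on $I$. This means that $\int\|w_1\psi(t)\|^2dt\le C\|\psi\|^2$ whenever $\psi$ has spectral support in $I$.

### C. Propagation estimates.

Let $\mathfrak D$ be the set of vectors whose spectral support is compact and free of eigenvalues. It is dense in $\mathfrak H_c$. For $\psi\in\mathfrak D$ all norms $\|\psi(t)\|_j$ are bounded, and $\|h^\varepsilon\psi(t)\|_j\to0$ for $\varepsilon>0$.

Lemma 2, and Lemma 1 with $\beta=1$, show that
$$\mathfrak n(t)=\sum_{j\le j_0}\|\sigma^{1/2}h^{1/8}H^j\psi(t)\|^2+\|\sigma^{1/2}\xi\psi(t)\|^2+\|\sigma^{1/2}\nabla F\,\psi(t)\|^2$$
is integrable, with integral $\lesssim\|\psi\|^2$ for fixed spectral support. Here $j_0$ is a large fixed integer.

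Call an operator *negligible* if its expectation is bounded by $C\mathfrak n(t)$. By (8), the following are negligible:
$$O(\sigma h^{1/4}),\qquad O(\sigma h^{1/4})H,\qquad O(\sigma)T,\qquad O(\sigma)G_X\ \text{ if }|X|\lesssim|\nabla F| .$$
For the last two, commute one factor $\xi$ or $\nabla F$ to each side, at the cost of $O(\sigma h)$.

**Lemma 3.** *(i) The limit $v_+\psi=\lim e^{iHt}v\,\psi(t)$ exists on $\mathfrak D$. It defines a bounded operator $v_+\ge0$ on $\mathfrak H_c$ which commutes with $H$. For bounded continuous $f$, $e^{iHt}f(\tau/t)e^{-iHt}\to f(v_+)$ strongly on $\mathfrak H_c$.*

*(ii) Let $B$ be $\xi$, $\nabla F$, or a bounded operator with $\|[B,\chi(\tau/t)]\|\to0$ for all $\chi\in C_0^\infty$. If $\psi\in\mathfrak D$ and $\int_0^\infty\|\sigma^{1/2}B\psi(t)\|^2dt<\infty$, then $B\psi(t)\to0$ along a sequence $t\to\infty$. One sequence serves for finitely many such $B$.*

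*(iii) The spectrum of $v_+$ consists of numbers $\kappa>0$ such that $-\kappa^2$ is a critical value of $F_+$ or $F_-$.*

*Proof.* (i) By (6), $i[H,v]$ is a sum of products of locally $H$-smooth operators, so the limit exists. By (4), $v_+^2\le\max|F|$. The vectors of $\mathfrak D$ in the domain of $\tau$ are dense, because $[H,\tau]$ is $H$-bounded. On them $t^{-1}e^{iHt}\tau e^{-iHt}\to v_+$, by integration of $i[H,\tau]=v$. This gives $v_+\ge0$ and strong resolvent convergence.

(ii) Take $\chi=1$ on the spectrum of $v_+$. By (i), $(1-\chi(\tau/t))B\psi(t)\to0$. On the support of $\chi(\tau/t)$ one has $\sigma\gtrsim1/t$, and $\int^\infty dt/t=\infty$.

(iii) Along a sequence, $\xi\psi(t)\to0$ and $\nabla F\psi(t)\to0$. By interpolation this holds in all Sobolev norms. Thus $(v^2+F)\psi(t)\to0$ and $\prod_c(F-c)\psi(t)\to0$, where $c$ runs over the critical values. Hence $\prod_c(v_+^2+c)\psi=0$. $\square$

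### D. Existence of the wave operators.

Drop the indices $a,n$ from $A_a$, $J_{a,n}$ and $\mathcal V_{a,n}$. Up to $O(h)$,
$$A=-h\Delta+(F_a+\kappa_a^2)/h .$$
Both terms are nonnegative, so all $\partial_\ell^jA$ are form-bounded by $A+C$.

On a fixed small circle around $E_n$, the resolvent of $A$ is bounded from the dual of the form domain to the form domain. This remains true after conjugation by $(L+\operatorname{dist}(x,a)^2/h)^j$, for any $j$ and large $L$, since the conjugation changes $A$ by a small form.

By the Riesz formula, $J$ and its $\ell$-derivatives are therefore bounded in these weighted form norms. So are
$$J_0=\frac1{2\pi i}\oint(A-z)^{-1}(\partial_\ell J)(z-J^*AJ)^{-1}dz$$
and its $\ell$-derivatives. In particular, all of them are $O(h^\infty)$ away from $a$.

It follows that $2h^2\mathcal V=-\kappa_a^2+O(h)$ in the sense of Note A, for $q\to+\infty$. Note B then applies to $H_{a,n}$, with $F=-\kappa_a^2$ on one end, $F=1$ on the other, and no $\xi$ or $\nabla F$. The remainders in (4) and (6) become $O(h)$ and $O(\sigma h)$, which is all that the proofs there use. By (4), scattering states of $H_{a,n}$ leave through the end $q>0$.

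Since $J^*\partial_\ell J=0$, we have $AJ_0-J_0J^*AJ=\partial_\ell J$. So $J_1=2i\sigma h^2J_0$, cut off like $J$, solves $\mathrm H_aJ_1-J_1\mathcal V=iJ'$ for large $q$. With $\tilde J=J+J_1p$ the terms $\pm iJ'p$ cancel, and
$$H\tilde J-\tilde JH_{a,n}=-\tfrac12J''-iJ_1'p^2-\tfrac12J_1''p+iJ_1\mathcal V'+O(h^\infty)(1+v).$$
The right side is $\sigma h$ times a polynomial in $v$ with bounded coefficients. It is thus a sum of products of locally smooth operators for $H$ and for $H_{a,n}$.

By the local theory of smooth perturbations [17, §4.5], the wave operators for $\tilde J$ and $\tilde J^*$ exist and are mutually adjoint. The term $J_1p$ vanishes asymptotically on scattering states. So $\Omega^+_{a,n}$ exists and is isometric, and
$$\|(\Omega^+_{a,n})^*\psi\|=\lim_{t\to\infty}\|J_{a,n}^*\psi(t)\|,\qquad\psi\in\mathfrak H_c . \tag{11}$$
The ranges are mutually orthogonal, because $J_{a,n}^*J_{a',n'}\to0$ at infinity for distinct bands. Since $(T+F+\kappa_a^2)J=O(h)$, (4) gives $v_+=\kappa_a$ on $\operatorname{Ran}\Omega^+_{a,n}$.

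The band $n=0$ is scalar. For any $E$, put $k_E=\sqrt{2(E-\mathcal V)}$ and take $0\ne\chi\in C_0^\infty(1,2)$. The functions $\chi(\ell/L)\,k_E^{-1/2}e^{i\int k_E\,dq}$, $L\to\infty$, form a Weyl sequence after normalization. By Lemma 2, $\sigma_{\rm ac}(H_{a,0})=\mathbb R$. This completes the proof of Proposition 1(ii).

### E. A virial inequality.

In this Note $h$ is a small parameter, $F$ is a Morse function on $M$, and norms are those of $L^2(M)$.

**Lemma 4.** *Let $c\in\mathbb R$, $N\ge1$ and $e=T+F-c$. There exist:*

- *a vector field $X$ with $|X|\lesssim|\nabla F|$;*
- *smooth functions $\zeta,\chi_a$ with $\zeta^2+\sum\chi_a^2=1$, where the $\chi_a$ are supported in prescribed neighbourhoods of the local minima $a$ at level $c$;*

*such that, for small $h$, all $\lambda\in[h,1]$ and all $|\vartheta|\le1$,*
$$\big(u,(2T-\Lambda_X-\vartheta e)u\big)\ge N\|G_Xu\|^2+c_1\|Tu\|^2+c_1h\|\zeta u\|^2-C\mathcal R,$$
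$$\mathcal R=\lambda^{3/2}\|u\|^2+\lambda^{-1/2}\|eu\|^2 .$$
*If $c$ is a regular value, the right side may be replaced by $N\|G_Xu\|^2+c_1\|u\|^2-C\|eu\|^2$.*

*Proof.* Near each critical point $a$ at level $c$, take Morse coordinates in which $F-c=\sum f_iy_i^2$ and the metric is $\delta_{ij}+O(|y|)$. Put
$$X_a=\tfrac12\sum_{f_i>0}y_i\partial_i-\sum_{f_i<0}y_i\partial_i,\qquad X=\eta\nabla F+\sum_a\tilde\chi_a\,(X_a-\eta\nabla F).$$
The cutoffs $0\le\tilde\chi_a\le1$ equal 1 near $a$, have small supports, and satisfy $|y|\,|\nabla\tilde\chi_a|\le\eta$. For small $\eta$,
$$(\nabla X)_{\rm sym}\le\tfrac34,\qquad N|X|^2\le\tfrac14,$$
and $X\cdot\nabla F>0$ off the critical set.

Let $Q=2T-\Lambda_X-\vartheta e-NG_X^2$. Take balls of a small radius $r$ around the points $a$, on which $X=X_a$.

*Away from the points $a$.* Where $e=0$, the symbol of $Q$ is at least $|\xi|^2/4+X\cdot\nabla F$. This vanishes there only at the points $(a,0)$. So, for large $C$, the symbol of $Q+Ce^2$ is $\gtrsim\langle\xi\rangle^4$ outside the balls of radius $r/2$. For $u$ supported there, Gårding's inequality [18] gives
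$$(u,Qu)\ge c_1\|(1+T)u\|^2-C\|eu\|^2 .$$
This also proves the last assertion.

*Near $a$.* For $u$ supported in the ball of radius $r$, put
$$Z=\sum_{f_i<0}\int\big(h^2|\partial_iu|^2+|f_i|y_i^2|u|^2\big).$$
The directions with $f_i>0$ cancel in $2T-\Lambda_X-e$, and the others give $3Z$. Moreover $(u,eu)\ge-Z$. Hence
$$\big(u,(2T-\Lambda_X-\vartheta e)u\big)\ge Z-Ch^2\!\int|y||\nabla u|^2 .$$
For any smooth $\varpi\ge0$, integration by parts in $\operatorname{Re}(\varpi u,eu)$ gives
$$\int\varpi\Big(h^2|\nabla u|^2+\sum|f_i|y_i^2|u|^2\Big)\le\|\varpi u\|\|eu\|+2Z\sup\varpi+\tfrac12h^2\sup|\Delta\varpi|\,\|u\|^2 .$$
We use this three times.

1. With $\varpi=1$: $\|yu\|^2\lesssim\|u\|\|eu\|+Z$.
2. With $\varpi=(|y|^2+h)^{1/2}$: use $\|\varpi u\|\|eu\|\le\varepsilon\lambda^{1/2}\|\varpi u\|^2+\varepsilon^{-1}\lambda^{-1/2}\|eu\|^2$ and item 1. This gives $h^2\int|y||\nabla u|^2\le C(\varepsilon+r+h^{1/2})Z+C_\varepsilon\mathcal R$.
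3. With $\varpi=|y|^2$: $\||y|^2u\|^2+h^2\||y|\nabla u\|^2\lesssim r^2Z+\mathcal R$. Hence $\|Tu\|^2+\|G_Xu\|^2\lesssim r^2Z+\mathcal R$.

For small $\varepsilon$ and $r$ we obtain $(u,Qu)\ge\frac12Z+c_1\|Tu\|^2-C\mathcal R$. If $a$ is not a minimum, the uncertainty principle gives $Z\gtrsim h\|u\|^2$.

*Patching.* Use a partition $\sum\chi_j^2=1$ subordinate to these regions. Since $Q$ has order two, the IMS localization error is at most $Ch^2\|u\|^2$. The commutators of the $\chi_j$ with $T$ have norm $\lesssim h(\|u\|+\|eu\|)$ on $u$. All these errors are absorbed by $\mathcal R$. $\square$

### F. The monotonicity formula.

Fix $\kappa>0$ and a unit vector $\psi\in\mathfrak D$. Apply Lemma 4 on each end, with $c=-\kappa^2$ and $N=1$. Write $G=G_X$ and $\Lambda=\Lambda_X$. Consider the scales
$$\lambda=Kh+\rho'+\frac{\rho Rh}{\rho+Rh},\qquad0\le\rho'\le\rho\le\tfrac14,\quad\rho>0,\quad0<R\le\infty,$$
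where $K$ is a large constant fixed in the proof. Put $k=1/\lambda$ and $\theta=(h/\lambda)\,d\lambda/dh$. Then
$$0<\theta\le1,\qquad kh\le1/K,\qquad\partial_\ell k=\theta k .$$
Both $\lambda$ and $\theta$ are weights, uniformly in all parameters. For $b\in\{0,1\}$ define
$$s=\operatorname{Re}k(v-\kappa)-b,\qquad m=(s-i)^{-1},\qquad\Phi=\arctan .$$
The operator $s$ is essentially self-adjoint on $C_0^\infty$, being of first order with a bounded vector field.

**Lemma 5.** *There is a function $\varepsilon(t)=C\|\xi\psi(t)\|+o(1)$ such that, for $t_1>t_0$ and uniformly in $\rho,\rho',R,b$,*
$$\langle\Phi(s)\rangle_{t_1}-\langle\Phi(s)\rangle_{t_0}\ge c_0\int_{t_0}^{t_1}\|(\sigma\theta kh)^{1/2}\zeta m\psi(t)\|^2dt-C\rho^{1/2}-\varepsilon(t_0)-\varepsilon(t_1).$$

*Proof.* Assume $\rho'>0$. Then $k$ is bounded, which justifies the time derivatives below. The case $\rho'=0$ follows by strong resolvent convergence and Fatou's lemma.

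*Step 1: resolvents.* Commuting $s$ with $hp$, $\xi$ or a weight gains a factor $k\sigma h^2\lesssim h/K$. By Gronwall's inequality, $\|e^{its}\|\lesssim e^{C|t|/K}$ on each of the finitely many weighted Sobolev spaces used below. So, for large $K$, the resolvents $r_y=(s-iy)^{-1}$, $|y|\ge1$, have norm $\lesssim1/|y|$ on those spaces.

We admit these resolvents as factors in $O(\cdot)$. Reordering factors still costs $O(h)$, so the list of negligible operators in Note C is unchanged. Call an operator *tolerable* if it is negligible up to $O(\sigma\theta\lambda^{1/2})$.

From (5) and (6),
$$D:=i[H,s]=\sigma k\big(T-Y+\theta v(v-\kappa)\big)+O(\sigma h).$$
Note that $T-Y=-v^2-F$ and $[s,v]=O(k\sigma h^2\theta)(v-\kappa)+O(kh^4)$. One then finds, uniformly in $y$,
$$k(v-\kappa)r_y=O(1), \tag{12}$$
$$[s,D]=O(\sigma)(T-Y)+O(\sigma\theta)(v-\kappa)+O(\sigma h), \tag{13}$$
$$kYm=O(h)+O(h)H+O(1)T+O(\theta\lambda). \tag{14}$$
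For (14), write $Ym=mY+m[s,Y]m$ and use (4), (12) and
$$[s,Y]=O(kh^2)T+O(kh^2\theta)(v-\kappa)+O(kh^4).$$
Since $e=Y-(v+\kappa)(v-\kappa)$, we also get
$$kem=O(1)+O(h)H . \tag{15}$$

*Step 2: the derivative of $\Phi(s)$.* We have $\Phi(s)=\int_1^\infty\operatorname{Re}r_y\,dy$ and $r_yDr_y=r_y^2D+r_y^2[s,D]r_y$. Hence
$$i[H,\Phi(s)]=m^*Dm-m^*m[s,D]m-\tfrac12\int_{|y|>1}r_y^2[s,D]r_y\,dy .$$
By (12) and (13), the last two terms are tolerable, and the integral converges. Now use
$$2v(v-\kappa)=(v-\kappa)^2+Y-e .$$
By (12) and (14), the terms containing $(v-\kappa)^2$ or $Y$ are tolerable. So, up to tolerable terms,
$$i[H,\Phi(s)]=m^*\sigma k\big((1-\theta)T+\tfrac12\theta(2T-e)\big)m .$$

*Step 3: the virial correction.* Put $\Gamma=\sigma k\theta hG$ and $\varphi=m\psi(t)$. By (7), $i[H,\Gamma]=\frac12\sigma k\theta\Lambda$ up to negligible terms. Since $i[H,m]=-mDm$,
$$\frac d{dt}(\varphi,\Gamma\varphi)=(\varphi,i[H,\Gamma]\varphi)-2\operatorname{Re}(\Gamma\varphi,mD\varphi).$$
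In the last term, $\Gamma=O(\sigma)G$. By (12) and (14), every part of $D$ except $\sigma kT$ contributes a tolerable amount. The part $\sigma kT$ contributes at most
$$CK^{-1}\|(\sigma k\theta)^{1/2}G\varphi\|\,\|(\sigma k\theta)^{1/2}T\varphi\|, \tag{16}$$
with $C$ independent of $K$, because $kh\le1/K$.

Subtract this derivative from the result of Step 2, and discard $(1-\theta)T\ge0$. The main term is $\frac12(\varphi,\sigma k\theta(2T-\Lambda-e)\varphi)$. Apply Lemma 4 with $\vartheta=1$ at each large $|q|$; a bounded range of $q$ is negligible. Fix $K$ so large that (16) is absorbed. By (15), the error $\sigma k\theta\mathcal R$ is tolerable. With (8) we arrive at
$$\frac d{dt}\langle\Phi(s)-m^*\Gamma m\rangle_t\ge c_0\|(\sigma\theta kh)^{1/2}\zeta\varphi\|^2-C\mathfrak n(t)-C\langle\sigma\theta\lambda^{1/2}\rangle_t .$$

*Step 4: integration.* By (5) and (6), up to negligible terms,
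$$i[H,\operatorname{Re}\lambda^{1/2}v]=-\tfrac12\sigma\theta\lambda^{1/2}v^2 .$$
Moreover $|\langle\operatorname{Re}\lambda^{1/2}v\rangle_t|\lesssim\rho^{1/2}+\|h^{1/2}\psi(t)\|$. Together with (9), this gives
$$\int_{t_0}^{t_1}\langle\sigma\theta\lambda^{1/2}\rangle_t\,dt\le C\rho^{1/2}+o(1),$$
uniformly as $t_0\to\infty$. Finally, $|\langle m^*\Gamma m\rangle_t|\le C\|\xi\psi(t)\|+o(1)$. $\square$

### G. Proof of completeness and of Corollary 1.

Suppose that the ranges of the $\Omega^+_{a,n}$ do not span $\mathfrak H_c$. Their complement reduces both $H$ and $v_+$. By Lemma 3(iii), it contains a unit vector $\psi\in\mathfrak D$ with $v_+\psi=\kappa\psi$, $\kappa>0$.

Use Note F with this $\kappa$. Call a sequence $t\to\infty$ *good* if $\xi\psi(t)\to0$ along it. Good sequences exist by Lemma 3(ii). If $R=\infty$ or $\rho'>0$, then $k$ is bounded and $(v-\kappa)\psi(t)\to0$. In these cases
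$$\langle\Phi(s)\rangle_t\to\Phi(-b). \tag{17}$$
Let $s_R$ denote $s$ for $\rho'=0$ and $b=0$.

*First, $s_R$ stays bounded with positive probability.* Fix a small $\rho$. By (17) there is a time $t_0$ with $\varepsilon(t_0)<\rho^{1/2}$ and $\langle\Phi(s_\infty)\rangle_{t_0}>-\rho^{1/2}$. By strong resolvent convergence, the second inequality also holds for some finite $R$, which we now fix. Lemma 5 gives
$$\langle\Phi(s_R)\rangle_t\ge-C\rho^{1/2}-\varepsilon(t),\qquad t>t_0 .$$

Next apply Lemma 5 with the same $R$, with $b=1$ and $\rho'>0$, between the times $t$ and $t_1$. Let $t_1\to\infty$ along a good sequence and use (17). Then let $\rho'\to0$. The result is
$$\langle\Phi(s_R-1)\rangle_t\le-\pi/4+C\rho^{1/2}+\varepsilon(t).$$
Since $\Phi(y)-\Phi(y-1)\lesssim(1+y^2)^{-1}$, for small $\rho$ these two inequalities imply that
$$\varphi(t)=(s_R-i)^{-1}\psi(t)\ \text{ stays away from }0\text{ in norm along every good sequence.} \tag{18}$$

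*Second, $\varphi(t)$ tends to zero along some good sequence.* For this scale, $\theta$ and $kh$ are bounded below. By Lemma 5, $\int^\infty\|\sigma^{1/2}\zeta\varphi\|^2dt<\infty$. By Lemma 3(ii), $\zeta\varphi(t)\to0$ along a good sequence.

It remains to treat $\chi_a\varphi$, where $a$ is a trap at level $-\kappa^2$. On the support of $\chi_a$ we may assume that $F_a=F$. By (15), $\|h^{-1}e\varphi(t)\|$ is bounded, and hence so is $\|A_a\chi_a\varphi(t)\|$. Therefore
$$\limsup_{t\to\infty}\Big\|\Big(1-\sum_{j\le n}\Pi_j\Big)\chi_a\varphi(t)\Big\|\le C/E_n,\qquad\Pi_j=J_{a,j}J_{a,j}^* .$$
On the other hand, $\Pi_j\psi(t)\to0$ by (11). The operators $[s_R,\Pi_j]$ and $\Pi_j(1-\chi_a)$ have norm $\lesssim h$ at each $q$. So $\Pi_j\chi_a\varphi(t)\to0$ for every $j$. Letting $n\to\infty$ gives $\chi_a\varphi(t)\to0$.

This contradicts (18), and Proposition 2 is proven. $\square$

For Corollary 1, approximate $\psi$ by a finite sum of vectors in the ranges of the $\Omega^+_{a,n}$. By Note D, each of them is asymptotically localized within a distance of order $h^{1/2}$ from $a$, and has $v_+=\kappa_a$. Lemma 3(i) gives the limit of $\tau/t$. $\square$

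### H. Proof of Proposition 1(iii).

We follow the scheme of Froese and Herbst [19]. Let $Hu=Eu$ with $u$ real, and suppose that $F_+$ has no positive local minimum.

*Power decay.* Apply Lemma 1 with $\beta=(h+1/L)^{-j}$. Then $\sigma\beta h=w^2(h+1/L)/j$. For large $L$ the remainders are absorbed outside a fixed compact set, so $\|wu\|$ is bounded as $L\to\infty$. Thus $u$ decays faster than any power of $q$.

*A weighted inequality.* On the end $q>0$ put $S=q^{1+\nu}/(1+\nu)$, and let a dot denote $\partial_S$. Put $\mu=\dot\ell=\sigma h^2$, which is a constant times $1/S$. The function $\phi=h^{-1/2}u$ solves
$$P\phi=0,\qquad P=-\partial_S^2+T+F+O(h^2),$$
where the last term is a multiplication operator. Below, norms are those of $L^2(M)$ and integrals are over $S$.

Let $b$ be a bounded weight with $|\dot b|\le b^2/2$. Let $\chi$ rise from 0 to 1 on $[S_0,S_0+1]$, and put
$$W=\chi\phi\,\exp\int_{S_0}^Sb,\qquad A=P-b^2 .$$
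Suppose that $W$ decays rapidly. The quantity $I=\int\|(A+2b\partial_S+\dot b)W\|^2$ involves only $S\in[S_0,S_0+1]$. Expanding the square and using $\dot T=-2\mu T$,
$$I\ge\int\Big\{\|AW\|^2+2b^2\|\dot W\|^2+2b\mu\big(W,[2T+\partial_\ell b^2+O(h^2)]W\big)\Big\}. \tag{19}$$

Let $b_*$ be the supremum of the $y\ge0$ for which $e^{yS}\phi$ is square integrable. Suppose first that $b_*<\infty$. Take $X$ from Lemma 4 at level $c=b_*^2$, with $N=4b_*+5$. By hypothesis $\zeta=1$. We use only weights with $b\le b_*+1$ and $\mu/b$ small.

The commutator formula of Note A gives
$$\int b\mu\,(W,\Lambda_XW)=2\int b\sigma h\,(AW,iG_XW)+\int\text{errors},$$
with errors $\lesssim b\mu h^2\|W\|^2+b\mu\sigma h\|\dot W\|\|G_XW\|$. By the Cauchy–Schwarz inequality, (19) becomes
$$I\ge\int\Big\{\tfrac12\|AW\|^2+b^2\|\dot W\|^2+2b\mu\big(W,[2T-\Lambda_X-NG_X^2+\partial_\ell b^2+O(h^2)]W\big)\Big\}. \tag{20}$$

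Put $\epsilon=b^2-c$, so that $e-\epsilon=A+\partial_S^2+O(h^2)$. Let $w$ be a weight, and let $|\vartheta|\le1$ have bounded $\ell$-derivatives. Integration by parts and $T\ge0$ give
$$\int w\|(e-\epsilon)W\|^2\lesssim\int w\big(\|AW\|^2+\|\dot W\|^2+h^4\|W\|^2\big),$$
$$\Big|\int b\mu\vartheta\,(W,(e-\epsilon)W)\Big|\le\int\Big\{\tfrac1{16}\|AW\|^2+Cb\mu\big(\|\dot W\|^2+h^2\|W\|^2\big)\Big\}.$$
So, when Lemma 4 is inserted in (20), the operator $e$ may be replaced by the number $\epsilon$. In both cases below, the cost is absorbed by the first two terms and by $O(h^2)$, once $S_0$ is large.

*The case $b_*=0$.* The level $c=0$ is regular. Take $b=\eta/(1+S/L)$, with $\eta$ small and $L$ large. Then $W$ decays rapidly, and $\epsilon$ and $\partial_\ell b^2$ are $\lesssim\eta^2$. The last assertion of Lemma 4 gives $\int b\mu\|W\|^2\lesssim I$, uniformly in $L$. Letting $L\to\infty$ gives $b_*\ge\eta$, a contradiction.

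*The case $0<b_*<\infty$.* Put
$$c_2=\min(c_1/2,1),\qquad\lambda=(\epsilon^2+c_2^2h^2)^{1/2},\qquad\vartheta=\epsilon/\lambda,$$
so that $\vartheta\epsilon\ge\lambda-c_2h$. By Lemma 4 at scale $\lambda/c_2$, the square bracket in (20) may be bounded below by
$$\lambda-C_1\lambda^{3/2}+\partial_\ell\epsilon+c_2h-Ch^2 .$$
Let $\eta$ be small. Let $0\le\chi_1\le1$ equal 1 on $[-\eta,\eta]$ and be supported in $[-2\eta,2\eta]$. Choose $\epsilon$ as the solution of
$$\partial_\ell\epsilon=-\chi_1(\epsilon)\,(\lambda-C_1\lambda^{3/2}),\qquad\epsilon(\ell_1)=0 .$$
Then $b$, $\lambda$ and $\vartheta$ obey the required derivative bounds, uniformly in $\ell_1$. Eventually $\epsilon\le-\eta$, so $W$ decays rapidly. Hence $\int\mu h\|W\|^2\le C$, uniformly in $\ell_1$.

As $\ell_1\to\infty$, $\epsilon$ increases to a nonnegative, nonincreasing solution, and the bound persists. Suppose that this solution tends to 0. Then it does so exponentially in $\ell$, and $\int\lambda^{1/2}d\ell<\infty$. The function $g=\epsilon/h$ eventually satisfies
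$$\partial_\ell g=g-(1-C_1\lambda^{1/2})(g^2+c_2^2)^{1/2}.$$
By Gronwall's inequality $g$ is bounded above. The equation then forces $g\to-\infty$, which is impossible. So $\epsilon$ has a positive limit. This contradicts the definition of $b_*$.

*The case $b_*=\infty$.* Take $b$ constant and large, and substitute $T=A+\partial_S^2+b^2-F+O(h^2)$ in (19). This gives
$$\int\mu\|W\|^2\le I\le Ce^{2b}.$$
Letting $b\to\infty$ shows that $\phi=0$ for $S>S_0+2$. By unique continuation, $u=0$. $\square$

### I. Proof of Proposition 3.

After rescaling $q$ and $t$, the Hamiltonian and the initial state are
$$\hat H=\omega^{-1}\big(-\tfrac12\Delta+V_0\big)+\tfrac12p^2+\tfrac12q^2F,\qquad\psi=\psi_0\otimes\pi^{-1/4}e^{-q^2/2}.$$
By density we may take $\psi_0$ smooth. Then all $\|\hat H^j\psi\|$ are bounded for $\omega\ge1$. Note A holds uniformly in $\omega$, with $\sigma=1$ and $\xi=-i\omega^{-1/2}h\nabla$.

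We work on the end $q>0$, and take $v=\operatorname{Re}(hp)$ on the whole line. This is the momentum conjugate to $S=\int dq/h$. A smooth function of $v$ which is constant near $\pm\infty$ is thus a pseudodifferential operator in $S$. It is pseudolocal, and its commutators with $\mathcal A$ are $O(h^2)$.

Choose $c<c'<0$ and $0<\delta<\sqrt{|c|}$. Choose smooth functions with values in $[0,1]$ as follows:

- $\chi(x)$ is supported in $\Sigma$, and equals 1 near $\Sigma\cap\{F\le c'\}$;
- $\Psi$ increases from 0 to 1 on $[\sqrt{|c|},2\sqrt{|c|}]$;
- $\Theta$ increases from 0 to 1 on $[1,2]$, with $(\Theta\Theta')^{1/2}$ smooth.

Put $\Theta_t=\Theta(qe^{-\delta t})$ and $B_t=\Theta_t\Psi(v)^2\chi^2\Theta_t$. The Heisenberg derivative of $B_t$ has three contributions. All remainders in them are localized where $h\le e^{-\delta t}$.

The factors $\Theta_t$ give $2\chi^2\Psi^2(v-\delta)\,y\Theta\Theta'(y)$, with $y=qe^{-\delta t}$. By (6), the factor $\Psi^2$ gives $2\Theta_t^2\chi^2\Psi\Psi'(T-Y)$. Both are nonnegative up to $O(h)+O(h^2)\hat H$.

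For the factor $\chi^2$, take $\tilde\chi$ supported in $\{F>c'\}$ and equal to 1 near the support of $\nabla\chi$. Put
$$u=\tilde\chi\,\Psi(v)h^{-1/2}\Theta_t\psi(t).$$
This contribution is $\lesssim\|u\|\|\xi u\|+e^{-\delta t}$. The supports of $\Psi$ and $\tilde\chi$ give
$$(u,Yu)\ge(c'-c)\|u\|^2+\|\xi u\|^2 .$$
Commuting $Y$ to the right and using (4) gives $\|Yu\|\lesssim e^{-\delta t/2}$. So this contribution is also $\lesssim e^{-\delta t}$.

Hence, for $t>t_0$ large and uniformly in $\omega$,
$$\langle B_t\rangle_t\ge\langle B_{t_0}\rangle_{t_0}-Ce^{-\delta t_0}. \tag{21}$$
Add the reflected observable for the end $q<0$. The point-spectrum part of $\psi(t)$ stays in a compact set, so it is annihilated by $\Theta_t$ in the limit. By Corollary 1, the upper limit of the left side of (21) as $t\to\infty$ is at most $\pi_\Sigma(\omega)$.

As $\omega\to\infty$ at fixed $t_0$, the evolution converges strongly to that of $\frac12p^2+\frac12q^2F(x)$, in which $x$ is a parameter. If $F(x)=-\kappa^2$, the Gaussian evolves into a multiple of $e^{iz(t)q^2/2}$, where $z(t)\to\kappa$ and $\operatorname{Im}z(t)\asymp e^{-2\kappa t}$. So $|q|\asymp e^{\kappa t}$ in probability, and the outward value of $v$ tends to $\kappa$. Letting $t_0\to\infty$ in (21),
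$$\liminf_{\omega\to\infty}\pi_\Sigma(\omega)\ge\int_{\Sigma\cap\{F<4c\}}|\psi_0|^2dx .$$
Finally let $c\to0$. $\square$
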